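\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Poisson law without a rate of mixing]{Poisson law for nonuniformly hyperbolic systems: a short proof without a rate of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\`ene and Saussol proved a Poisson limit law for the number of visits to small typical balls in invertible systems with a Gibbs-Markov-Young structure. They assumed polynomial contraction, a polynomial tail for the return time and a condition on thin coronas. We give a short proof of their theorem that uses no decay of correlations. It rests on bounded distortion and ergodicity, and it applies as soon as the return time is integrable.
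\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chaotic system is expected to produce rare events in the same way as a sequence of independent trials. The usual way to prove this is to show first that the system mixes at some speed, and then to play that speed against the size of the event. When the hyperbolicity is weak, both steps become technical. We show here that both can be skipped for the systems of Alves and Pinheiro \cite{ap} and Alves and Azevedo \cite{aa}, which are described in Section~\ref{sec:assumptions}.

Let $f$ be such a system on a Riemannian manifold $\M$, and let $\mu$ be its SRB measure. For a ball $B(x,r)$ and $t\ge0$, consider the random variable on $(\M,\mu)$
\[
N_t(x,r)=\sum_{j=0}^{\lfloor t/\mu(B(x,r))\rfloor}\one_{B(x,r)}\circ f^j .
\]
P\`ene and Saussol \cite[Theorem 3.1]{ps} proved that $N_t(x,r)$ is asymptotically Poisson with mean $t$ as $r\to0$, for almost every center $x$ around which thin coronas are negligible. We reprove this theorem in full. Two of its hypotheses, the polynomial tail and the aperiodicity of the return time, are replaced by integrability of the return time.

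Towers with exponential tails were treated earlier by Chazottes and Collet \cite{cc}. Related Poisson laws based on polynomial rates of mixing are found in \cite{hw,hy,ps2}. Su and Bunimovich \cite{sb} obtained a speed of convergence under further geometric assumptions; our argument, like that of \cite{ps}, gives none. For planar billiards, slow mixing has been handled by passing to a rapidly mixing first return map \cite{fhn,bs}, and in \cite{bs} the first return time need only be integrable. In the present setting the return time need not be a first return.

The proof in \cite{ps} calls on three substantial theorems: the Poisson approximation bound of \cite{cc}, the polynomial rate of convergence to equilibrium on towers \cite{y99,ap}, and the existence of the pointwise dimension of hyperbolic measures \cite{bps}. We use none of them. We start instead from a direct consequence of bounded distortion. When a cylinder completes a return to the base of the tower, its image has a density which lies in a fixed family, \emph{bounded} in $L^\infty$ and \emph{precompact} in $L^1$. Each of these two properties settles one half of the problem.

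Precompactness, together with ergodicity, shows that a visit to the target does not affect the number of later visits. This idea is due to Zweim\"uller \cite[Section 3]{z}, whose paper is the closest to ours in method; it has roots in \cite{e}. That such a loss of memory forces the Poisson law is the principle of Hirata, Saussol and Vaienti \cite{hsv}. We prove the form we need by a one-step recursion for a generating function. (For a different use of generating functions, under exponential mixing, see \cite{kkp}.)

Boundedness rules out short returns, which in \cite{z} are excluded by hypothesis. The main observation is that a typical orbit visits the base between the times $k$ and $2k$ for every large $k$. On this event the tower satisfies an independence inequality up to a constant factor, with \emph{no additive error}. The additive error is what requires a polynomial rate and blocks of times in \cite[Section 6]{ps}. Without it, one Borel--Cantelli sum suffices. Two ideas are kept from \cite{ps}: balls are approximated from outside by unions of cylinders, and recurrence estimates are transferred to balls by a density point argument.

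Besides the construction of $\mu$, recalled in Section~\ref{sec:assumptions}, only textbook results are used.

\section{Assumptions}\label{sec:assumptions}

Let $f$ be an invertible map of a finite-dimensional Riemannian manifold $\M$. In \cite{aa} it is a diffeomorphism. Singularities, such as those of billiards, are allowed here provided $f$ is differentiable almost everywhere for the measure $\mu$ defined below.

We are given continuous families $\Gamma^s$ and $\Gamma^u$ of $C^1$ stable and unstable disks of complementary dimensions. Each disk of one family meets each disk of the other in exactly one point, with angles bounded away from zero. The set of these points is denoted by $\Lambda$.

\begin{itemize}
\item[(P1)] \underline{Markov}: for some $\gamma\in\Gamma^u$ we have $\Leb_\gamma(\Lambda)>0$, and $\Lambda$ is partitioned, up to a $\Leb_\gamma$-null set, into sets $\Lambda_i$, $i\ge1$, which are unions of stable leaves $\gamma^s\cap\Lambda$. For each $i$ there is an integer $R_i\ge1$ such that $f^{R_i}$ sends every disk of $\Gamma^s$ meeting $\Lambda_i$ into a disk of $\Gamma^s$, and sends every $\gamma^u\cap\Lambda_i$, $\gamma^u\in\Gamma^u$, onto some $\gamma^u_0\cap\Lambda$, $\gamma_0^u\in\Gamma^u$.
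\end{itemize}
Put $R=R_i$ and $T=f^{R_i}$ on $\Lambda_i$. Let $s(y,y')$ be the first $n\ge0$ such that $T^ny$ and $T^ny'$ lie in different sets $\Lambda_i$. The next conditions involve constants $C,\alpha>0$ and $\beta\in(0,1)$.
\begin{itemize}
\item[(P2)] \underline{Stable contraction}: $\diam f^n\gamma^s\le Cn^{-\alpha}$ for $\gamma^s\in\Gamma^s$ and $n\ge1$.
\item[(P3)] \underline{Backward unstable contraction}: $\diam f^{-n}\gamma^u\le Cn^{-\alpha}$ for $\gamma^u\in\Gamma^u$ and $n\ge1$.
\item[(P4)] \underline{Distortion}: for $y,y'$ in the same set $\gamma^u\cap\Lambda_i$, the unstable Jacobian satisfies
\[
\log\frac{\det DT_u(y)}{\det DT_u(y')}\le C\beta^{s(Ty,Ty')}.
\]
\item[(P5)] \underline{Stable holonomy}: the holonomy $\Theta$ along stable disks between any two sets $\gamma^u\cap\Lambda$ is absolutely continuous. Its density is
\[
U=\prod_{i\ge0}\frac{\det Df_u\circ f^i}{\det Df_u\circ f^i\circ\Theta^{-1}},
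\qquad\text{and}\qquad \log\frac{U(y)}{U(y')}\le C\beta^{s(y,y')}.
\]
\end{itemize}
On the return time we assume only that
\begin{equation}\label{eq:integrable}
\int_{\gamma\cap\Lambda}R\,d\Leb_\gamma<\infty .
\end{equation}
This is weaker than the assumptions of \cite{ps}, namely $\Leb_\gamma(R>n)=O(n^{-\zeta})$ with $\zeta>1$, and $\gcd(R_i)=1$.

We recall how $\mu$ is built; see \cite[Sections 2 and 3.1]{y98}, \cite[Theorem 1]{y99} and \cite[Section 3.2]{aa}. Collapsing stable leaves gives a space $\bar\Lambda\simeq\gamma\cap\Lambda$, with reference measure $\Leb_\gamma$, and a map $\bar T$ sending each $\bar\Lambda_i$ bijectively onto $\bar\Lambda$. Let $J$ be the Jacobian of $\bar T$. The map $T$ has an ergodic invariant probability $\nu_0$ whose projection to $\bar\Lambda$ has a positive density $\rho$. For some constant $C_1$,
\begin{equation}\label{eq:gibbs}
\Big|\log\frac{\rho(y)}{\rho(y')}\Big|\le C_1\beta^{s(y,y')},
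\qquad
\Big|\log\frac{J(y)}{J(y')}\Big|\le C_1\beta^{s(\bar Ty,\bar Ty')},
\end{equation}
the first for all $y,y'\in\bar\Lambda$ and the second for $y,y'$ in the same $\bar\Lambda_i$. These facts involve neither the tail nor the period of $R$.

The tower is $\Delta=\{(y,\ell):y\in\Lambda,\ 0\le\ell<R(y)\}$, and we identify its level $0$ with $\Lambda$. The map $F$ sends $(y,\ell)$ to $(y,\ell+1)$ if $\ell+1<R(y)$, and to $(Ty,0)$ otherwise. Copy $\nu_0$ to every level and normalize, which \eqref{eq:integrable} allows. This gives an ergodic $F$-invariant probability $\nu$. The projection $\pi(y,\ell)=f^\ell y$ satisfies $\pi\circ F=f\circ\pi$, and the SRB measure is $\mu=\pi_*\nu$. In particular $\mu$ is ergodic.

Finally, as in \cite{ps}, we suppose that
\begin{equation}\label{eq:alphad}
\alpha d>1,\qquad\text{where}\quad d=\dim_H\mu=\inf_{\mu(Y)=1}\dim_HY .
\end{equation}

\section{Poisson law for the visits to balls}

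The corona condition of \cite{ps} at a point $x$ asks that, for some $\delta\in(1,\alpha d)$,
\begin{equation}\label{eq:corona}
\mu\big(B(x,r+r^\delta)\setminus B(x,r)\big)=o\big(\mu(B(x,r))\big)\qquad\text{as }r\to0 .
\end{equation}

\begin{theorem}\label{thm:main}
Under the assumptions of Section~\ref{sec:assumptions}, for $\mu$-almost every $x$ satisfying \eqref{eq:corona}, every $t\ge0$ and every integer $m\ge0$,
\[
\lim_{r\to0}\mu\big(N_t(x,r)=m\big)=\frac{t^m}{m!}e^{-t}.
\]
\end{theorem}

The proof uses \eqref{eq:corona} only at the radius under consideration. So if \eqref{eq:corona} holds along a sequence of radii, the conclusion holds along that sequence.

\subsection{An abstract Poisson criterion}

Here $(\Delta,F,\nu)$ may be any probability preserving system. For a set $A$ with $\nu(A)>0$, write $\nu_A=\nu(\,\cdot\mid A)$ and $S_n=\sum_{j=1}^n\one_A\circ F^j$. We measure the memory of a visit to $A$ by
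\[
\cE(A)=\sup_{n\ge0,\ 0<z<1}\Big|\int z^{S_n}\,d\nu_A-\int z^{S_n}\,d\nu\Big| .
\]

\begin{lemma}\label{lem:poisson}
Let $A$ and $N$ vary so that $\nu(A)\to0$, $N\nu(A)\to t$ and $\cE(A)\to0$. Then $\nu(S_N=m)\to e^{-t}t^m/m!$ for every $m\ge0$.
\end{lemma}

\begin{proof}
Fix $z\in(0,1)$, and put $\eps=\nu(A)$ and $g_n=\int z^{S_n}d\nu$. Since $S_{n+1}=(\one_A+S_n)\circ F$ and $z^{\one_A}=1-(1-z)\one_A$, invariance gives
\[
g_{n+1}=g_n-(1-z)\eps\int z^{S_n}\,d\nu_A .
\]
Thus $g_{n+1}$ is within $\eps\cE(A)$ of $(1-(1-z)\eps)g_n$. As $g_0=1$, it follows that
\[
\big|g_N-(1-(1-z)\eps)^N\big|\le N\eps\,\cE(A)\to0 .
\]
Hence $g_N\to e^{-(1-z)t}$, the generating function of the Poisson law. Convergence of probability generating functions on $(0,1)$ implies convergence of their coefficients \cite[XI.6]{feller}.
\end{proof}

\subsection{Proof of the main theorem}

We set up the notation and deduce the theorem from the estimates of Sections~\ref{sec:tower}--\ref{sec:short}. For a word $w=i_0\dots i_{q-1}$, let $[w]$ be the cylinder of points $y\in\Lambda$ with $T^jy\in\Lambda_{i_j}$ for $0\le j<q$. For $k\ge1$ and $\xi\in\Delta$, let
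\[
\tau_k(\xi)=\min\{j>2k:F^j\xi\in\Lambda\}.
\]
Let $\cP_k$ be the countable partition (mod $\nu$) of $\Delta$ by the itinerary up to time $\tau_k$. Its \emph{cells} are the sets $Q=[w]\times\{\ell\}$ with $0\le\ell<R_{i_0}$ and
\[
R_{i_0}+\dots+R_{i_{q-2}}\le\ell+2k<R_{i_0}+\dots+R_{i_{q-1}} .
\]
On such a cell $\tau_k$ is constant, and $F^{\tau_k}(y,\ell)=T^qy$.

Let $D_k(x,r)$ be the union of the cells of $\cP_k$ that meet $F^{-k}\pi^{-1}B(x,r)$, and put $\theta_k=2Ck^{-\alpha}$. By Lemma~\ref{lem:diam},
\begin{equation}\label{eq:sandwich}
F^{-k}\pi^{-1}B(x,r)\subset D_k(x,r)\subset F^{-k}\pi^{-1}B(x,r+\theta_k).
\end{equation}
The orbits to be discarded are those that avoid the base for too long or come back near their starting point too early:
\begin{align*}
H_k&=\{\xi\in\Delta:F^j\xi\notin\Lambda\text{ for all }k<j\le2k\},\\
Z_k(u)&=H_k\cup\{\xi\in\Delta:\dist(\pi\xi,\pi F^n\xi)<u\text{ for some }1\le n\le3k\}.
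\end{align*}
Note that $F^{-k}H_k=\{\tau_k>3k\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be a point of the support of $\mu$ that satisfies \eqref{eq:corona} and the conclusions of Lemma~\ref{lem:dim} and Proposition~\ref{prop:short}. For $r<1$, let $k=k(r)$ be the least integer with $\theta_k\le r^\delta$. As $r\to0$ we have $k\to\infty$ and $k=O(r^{-\sigma})$, where $\sigma=\delta/\alpha<d$. Put
\[
B=B(x,r),\qquad B'=F^{-k}\pi^{-1}B,\qquad A=D_k(x,r).
\]
Then $B'\subset A$ and $\nu(B')=\mu(B)$. By \eqref{eq:sandwich}, \eqref{eq:corona} and Lemma~\ref{lem:dim},
\begin{equation}\label{eq:close}
\nu(A\setminus B')=o(\mu(B))\qquad\text{and}\qquad k\nu(A)\to0 .
\end{equation}

If $\xi\in B'$ and $F^n\xi\in A$, then $\dist(\pi F^k\xi,\pi F^{n+k}\xi)<3r$ by \eqref{eq:sandwich}. Therefore
\[
\nu_A(\tau_k>3k\text{ or }S_{3k}\ge1)
\le\frac{\nu(A\setminus B')+\nu(\pi^{-1}B\cap Z_k(3r))}{\mu(B)} .
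\]
This tends to $0$ by \eqref{eq:close} and Proposition~\ref{prop:short}. Proposition~\ref{prop:memory} then gives $\cE(A)\to0$. By Lemma~\ref{lem:poisson} with $N=\lfloor t/\mu(B)\rfloor+1$, the law of $S_N$ tends to the Poisson law of mean $t$.

Finally, $N_t(x,r)$ has the same law as $\sum_{j=1}^N\one_{B'}\circ F^j$. This sum equals $S_N$ outside a set of measure at most $N\nu(A\setminus B')$, which tends to $0$.
\end{proof}

\section{Estimates on the tower}\label{sec:tower}

The first lemma is \cite[Lemma 3.1]{aa}. We include its proof.

\begin{lemma}\label{lem:diam}
Every cell $Q\in\cP_k$ satisfies $\diam\pi F^kQ\le\theta_k$.
\end{lemma}

\begin{proof}
Let $Q=[w]\times\{\ell\}$ and $y,y'\in[w]$. The stable disk of $y$ meets the unstable disk of $y'$ at a point $y''$, which lies in $[w]$ by (P1). By (P2), $\dist(f^{\ell+k}y,f^{\ell+k}y'')\le Ck^{-\alpha}$. By (P1), the images of $y'$ and $y''$ under $T^q=f^{\ell+\tau_k}$ lie on one disk of $\Gamma^u$. Going back $\tau_k-k>k$ steps, (P3) gives $\dist(f^{\ell+k}y',f^{\ell+k}y'')\le Ck^{-\alpha}$.
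\end{proof}

Let $\cF$ be the $\sigma$-algebra on $\Delta$ generated by the sets $[w]\times\{\ell\}$. Its elements are unions of stable leaves, and $F^{-1}\cF\subset\cF$. The next lemma takes the place of all correlation estimates.

\begin{lemma}\label{lem:restart}
There is a family $\cH$ of probability densities on $(\Delta,\nu)$, bounded by a constant $K$ and precompact in $L^1(\nu)$, with the following property. For every $k\ge1$ and $Q\in\cP_k$ there is $h_Q\in\cH$ such that
\begin{equation}\label{eq:restart}
\int\varphi\circ F^{\tau_k}\,d\nu_Q=\int\varphi\,h_Q\,d\nu
\end{equation}
for all bounded $\cF$-measurable $\varphi$. In particular,
\begin{equation}\label{eq:upper}
\nu_Q(F^{\tau_k}\in E)\le K\nu(E)\qquad\text{for all }E\in\cF .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=[w]\times\{\ell\}$, with $w$ of length $q$. For $y\in\bar\Lambda$, let $y_w$ be its preimage under $\bar T^q$ in the cylinder $w$. Changing variables in $\bar\Lambda$,
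\[
\int_{[w]}\varphi\circ T^q\,d\nu_0=\int_\Lambda\varphi\,p_w\,d\nu_0,
\qquad
p_w(y)=\frac{\rho(y_w)}{\rho(y)\prod_{j=0}^{q-1}J(\bar T^jy_w)} .
\]
So \eqref{eq:restart} holds with $h_Q$ equal to zero off the base, and to the normalized multiple of $p_w$ on the base. Since $s(\bar T^jy_w,\bar T^jy'_w)=q-j+s(y,y')$, summing \eqref{eq:gibbs} gives
\[
|\log h_Q(y)-\log h_Q(y')|\le C_2\beta^{s(y,y')}\qquad(y,y'\in\Lambda),
\]
with $C_2=2C_1+C_1/(1-\beta)$. Hence $h_Q\le K:=e^{C_2}/\nu(\Lambda)$, and $h_Q$ varies by at most $KC_2\beta^n$ on each cylinder of length $n$. Finitely many of these cylinders cover $\Lambda$ up to a set of arbitrarily small measure. So, to any given accuracy in $L^1(\nu)$, all the $h_Q$ are approximated by step functions with values in $[0,K]$ on one finite partition. This proves that they form a precompact family $\cH$.
\end{proof}

\section{Loss of memory after a visit}\label{sec:memory}

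This section bounds $\cE(A)$, following the idea of \cite{z}.

\begin{proposition}\label{prop:memory}
For every $\eta>0$ there is a constant $C_\eta$ such that, for all $k\ge1$ and every union $A$ of cells of $\cP_k$ with $\nu(A)>0$,
\[
\cE(A)\le\eta+C_\eta\,k\nu(A)+\nu_A(\tau_k>3k\text{ or }S_{3k}\ge1).
\]
\end{proposition}

\begin{proof}
Write $\eps=\nu(A)$, $\tau=\tau_k$ and $\varphi=z^{S_n}$. The function $\varphi$ is $\cF$-measurable with values in $[0,1]$. It agrees with $\varphi\circ F$ outside $F^{-1}A\cup F^{-n-1}A$, so $\|\varphi\circ F-\varphi\|_1\le2\eps$.

By the mean ergodic theorem, the functions $u-u\circ F$ with $u$ bounded are dense among the functions of zero mean in $L^1(\nu)$. Since $\cH$ is precompact, there is $M=M(\eta)$ such that every $h\in\cH$ satisfies $\|h-1-(u-u\circ F)\|_1\le\eta$ for some $u$ with $|u|\le M$. By invariance,
\[
\Big|\int(u-u\circ F)\,\varphi\,d\nu\Big|=\Big|\int(u\circ F)\,(\varphi\circ F-\varphi)\,d\nu\Big|\le2M\eps .
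\]
Thus $|\int\varphi h\,d\nu-\int\varphi\,d\nu|\le\eta+2M\eps$ for all $h\in\cH$. Averaging \eqref{eq:restart} over the cells of $A$, we get
\begin{equation}\label{eq:forget}
\Big|\int\varphi\circ F^\tau\,d\nu_A-\int\varphi\,d\nu\Big|\le\eta+2M\eps .
\end{equation}

It remains to compare $\varphi\circ F^\tau$ with $\varphi$. Suppose that $\tau(\xi)\le3k$ and $S_{3k}(\xi)=0$. Then the counts of visits to $A$ in the time intervals $(0,n]$ and $(\tau,n+\tau]$ can differ only if a visit occurs at a time $j$ with $\max(\tau,n)<j\le n+\tau$. In that case $F^\tau\xi$ lies in
\[
E=\bigcup_{\max(0,n-3k)<i\le n}F^{-i}A .
\]
As $\nu(E)\le3k\eps$, inequality \eqref{eq:upper} gives
\[
\nu_A(\varphi\circ F^\tau\ne\varphi)\le\nu_A(\tau>3k\text{ or }S_{3k}\ge1)+3Kk\eps .
\]
Together with \eqref{eq:forget}, this proves the claim with $C_\eta=2M+3K$.
\end{proof}

\section{A lower bound for recurrence}\label{sec:rec}

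We need only an upper bound on the measure of balls, and this follows from ergodicity by a standard argument.

\begin{lemma}\label{lem:dim}
For $\mu$-almost every $y$ and every $b\in(0,d)$, we have
\[
\sup_{r>0}r^{-b}\mu(B(y,r))<\infty .
\]
\end{lemma}

\begin{proof}
Let $\underline d(y)=\liminf_{r\to0}\log\mu(B(y,r))/\log r$. It suffices to show that $\underline d\ge d$ almost everywhere. If $f$ is differentiable at $y$, then $f(B(y,r))\subset B(fy,\lambda r)$ for some $\lambda$ and all small $r$. By invariance of $\mu$, this gives $\underline d(fy)\le\underline d(y)$. By ergodicity, $\underline d$ equals a constant $c$ on a set $Y$ of full measure.

For $c'>c$, each point of $Y$ is the center of arbitrarily small balls with $\mu(B(y,r))\ge r^{c'}$. Vitali's covering lemma gives arbitrarily fine covers of $Y$ by balls $B(y_i,5r_i)$, where the $B(y_i,r_i)$ are disjoint balls of this kind. Then $\sum_ir_i^{c'}\le1$. Hence $d\le\dim_HY\le c$.
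\end{proof}

By Birkhoff's theorem, almost every orbit visits the base $k\nu(\Lambda)+o(k)$ times during $(k,2k]$. Thus
\begin{equation}\label{eq:gaps}
\text{$\nu$-almost every $\xi$ lies in only finitely many of the sets $H_k$.}
\end{equation}
The next result is the lower bound in the recurrence theorem \cite[Theorem 6.1]{ps}, here without any assumption on the tail of $R$ beyond \eqref{eq:integrable}. For rapidly mixing systems see \cite{s}.

\begin{proposition}\label{prop:rec}
For every $a>1/d$, we have $n^a\dist(y,f^ny)\to\infty$ for $\mu$-almost every $y$.
\end{proposition}

\begin{proof}
By \eqref{eq:alphad}, it is enough to show for each $a\in(1/d,\alpha]$ that, almost surely, $\dist(y,f^ny)\ge n^{-a}$ for all large $n$. Fix $b\in(1/a,d)$ and an integer $L\ge1$, and set
\[
G=\{y\in\M:\mu(B(y,r))\le Lr^b\text{ for all }r>0\}.
\]
For $n\ge3$, put $k=\lfloor n/3\rfloor$ and
\[
E_n=\{\xi\notin H_k:\ \pi\xi\in G,\ \dist(\pi\xi,\pi F^n\xi)<n^{-a}\}.
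\]

Let $Q\in\cP_k$ meet $F^{-k}E_n$. Then the constant value $\tau$ of $\tau_k$ on $Q$ is at most $3k\le n$, and $\pi F^kQ$ contains a point $y_Q\in G$. If $\xi\in Q\cap F^{-k}E_n$, Lemma~\ref{lem:diam} shows that $\pi F^k(F^n\xi)\in B(y_Q,n^{-a}+\theta_k)$. So $F^n\xi$ belongs to $D=D_k(y_Q,n^{-a}+\theta_k)$. Applying \eqref{eq:upper} to the set $F^{-(n-\tau)}D$, and then \eqref{eq:sandwich}, we obtain
\[
\nu_Q(F^{-k}E_n)\le K\nu(D)\le KL\,(n^{-a}+2\theta_k)^b .
\]
Averaging over $Q$ and using $a\le\alpha$ gives $\nu(E_n)=O(n^{-ab})$, which is summable.

By the Borel--Cantelli lemma and \eqref{eq:gaps}, almost every $y\in G$ satisfies $\dist(y,f^ny)\ge n^{-a}$ for all large $n$. By Lemma~\ref{lem:dim}, $\mu(G)\to1$ as $L\to\infty$.
\end{proof}

\section{Short returns to a ball}\label{sec:short}

We use the Lebesgue--Besicovitch differentiation theorem \cite[2.8.9, 2.8.18, 2.9.8]{federer}: if $\mu$ is a Borel probability on a Riemannian manifold and $v\in L^1(\mu)$, then the $\mu$-average of $v$ over $B(x,r)$ tends to $v(x)$ as $r\to0$, for $\mu$-almost every $x$.

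\begin{proposition}\label{prop:short}
For $\mu$-almost every $x$ the following holds. If $k=k(r)\to\infty$ and $k=O(r^{-\sigma})$ as $r\to0$, for some $\sigma\in(0,d)$, then
\[
\nu\big(\pi^{-1}B(x,r)\cap Z_k(3r)\big)=o\big(\mu(B(x,r))\big).
\]
\end{proposition}

\begin{proof}
Fix a rational $a>1/d$. By Proposition~\ref{prop:rec}, almost every $y$ satisfies $\dist(y,f^ny)\ge(n/3)^{-a}$ for all but finitely many $n$. In particular $y$ is not periodic, so the finitely many remaining distances are positive. Hence $\min_{1\le n\le3k}\dist(y,f^ny)\ge k^{-a}$ for all large $k$. With \eqref{eq:gaps}, this shows that the sets
\[
W_j=\bigcup_{k\ge j}Z_k(k^{-a})
\]
decrease to a $\nu$-null set. Let $v_j$ be the density of $\pi_*(\nu|_{W_j})$ with respect to $\mu$. Then $v_j\downarrow0$ almost everywhere. Take $x$ such that, for all rational $a>1/d$, we have $v_j(x)\to0$ and the differentiation theorem holds at $x$ for every $v_j$.

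Given $\sigma$ and $k(r)$, choose a rational $a\in(1/d,1/\sigma)$. Then $rk^a\to0$. So for each fixed $j$ we have $Z_k(3r)\subset W_j$ when $r$ is small, and
\[
\limsup_{r\to0}\frac{\nu(\pi^{-1}B(x,r)\cap Z_k(3r))}{\mu(B(x,r))}
\le\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)}v_j\,d\mu=v_j(x).
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aa} J.~F. Alves and D.~Azevedo, \emph{Statistical properties of diffeomorphisms with weak invariant manifolds}, Discrete Contin. Dyn. Syst. 36 (2016), 1--41; arXiv:1310.2754.

\bibitem{ap} J.~F. Alves and V.~Pinheiro, \emph{Slow rates of mixing for dynamical systems with hyperbolic structures}, J. Stat. Phys. 131 (2008), 505--534.

\bibitem{bps} L.~Barreira, Ya.~Pesin and J.~Schmeling, \emph{Dimension and product structure of hyperbolic measures}, Ann. of Math. 149 (1999), 755--783.

\bibitem{bs} L.~A. Bunimovich and Y.~Su, \emph{Back to boundaries in billiards}, arXiv:2203.00785.

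\bibitem{cc} J.-R. Chazottes and P.~Collet, \emph{Poisson approximation for the number of visits to balls in non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 33 (2013), 49--80.

\bibitem{e} G.~K. Eagleson, \emph{Some simple conditions for limit theorems to be mixing}, Teor. Veroyatnost. i Primenen. 21 (1976), 653--660.

\bibitem{federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed., Wiley, 1968.

\bibitem{fhn} J.~M. Freitas, N.~Haydn and M.~Nicol, \emph{Convergence of rare event point processes to the Poisson process for planar billiards}, Nonlinearity 27 (2014), 1669--1687.

\bibitem{hw} N.~Haydn and K.~Wasilewska, \emph{Limiting distribution and error terms for the number of visits to balls in non-uniformly hyperbolic dynamical systems}, Discrete Contin. Dyn. Syst. 36 (2016), 2585--2611.

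\bibitem{hy} N.~Haydn and F.~Yang, \emph{Poisson law for returns of maps on compact manifolds}, arXiv:1602.01923.

\bibitem{hsv} M.~Hirata, B.~Saussol and S.~Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. 206 (1999), 33--55.

\bibitem{kkp} M.~Kirsebom, P.~Kunde and T.~Persson, \emph{Visiting time statistics}, arXiv:2608.01453.

\bibitem{ps} F.~P\`ene and B.~Saussol, \emph{Poisson law for some nonuniformly hyperbolic dynamical systems with polynomial rate of mixing}, Ergodic Theory Dynam. Systems 36 (2016), 2602--2626. Numbering follows arXiv:1401.3599.

\bibitem{ps2} F.~P\`ene and B.~Saussol, \emph{Spatio-temporal Poisson processes for visits to small sets}, Israel J. Math. 240 (2020), 625--665.

\bibitem{s} B.~Saussol, \emph{Recurrence rate in rapidly mixing dynamical systems}, Discrete Contin. Dyn. Syst. 15 (2006), 259--267.

\bibitem{sb} Y.~Su and L.~A. Bunimovich, \emph{Poisson approximations and convergence rates for hyperbolic dynamical systems}, Comm. Math. Phys. 390 (2022), 113--168.

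\bibitem{y98} L.-S. Young, \emph{Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. 147 (1998), 585--650.

\bibitem{y99} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999), 153--188.

\bibitem{z} R.~Zweim\"uller, \emph{Hitting times and positions in rare events}, Ann. H. Lebesgue 5 (2022), 1361--1415; arXiv:1810.10381.

\end{thebibliography}

\end{document}
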